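\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\newtheorem{cor}[theorem]{\sc Corollary}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\PG{\mathrm{PG}}
\def\cC{\mathcal{C}}
\def\hH{\widehat H}

\begin{document}

\title{Subgeometries and Frobenius nonclassical plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe all smooth Frobenius nonclassical plane curves over a finite field $\F_Q$ of odd characteristic. We prove that a smooth curve $F=0$ of degree at least two is Frobenius nonclassical if and only if $Q=q^n$ and, up to a factor which is a $q$-th power, $F$ equals $T(X,X^q,\ldots,X^{q^{n-1}})$ for a Hermitian $n$-linear form $T$. The same holds in characteristic two for curves all of whose points are flexes. In particular, the order of contact of such a curve with its general tangent is the order of a subfield of $\F_Q$. We deduce that the Hermitian curve is the only such curve of degree at most $Q^{2/3}$.

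A.M.S. CLASSIFICATION: 11G20, 14H50, 51E20
\end{abstract}

\section{Introduction and motivation}

Let $\cC$ be an irreducible plane curve of degree $d\geq 2$ with equation $F=0$ over $\F_Q$, $Q=p^h$. Raising the coordinates of a point $x$ of $\cC$ to the $Q$-th power gives another point of $\cC$. If this point always lies on the tangent at $x$, that is, if $F$ divides $\sum X_i^Q\,\partial F/\partial X_i$, then $\cC$ is called {\it Frobenius nonclassical} over $\F_Q$. St\"ohr and Voloch \cite{SV} proved that every other curve has at most $d(d+Q-1)/2$ rational points, so one would like to know the exceptions.

Hefez and Voloch \cite{HV} showed that a smooth Frobenius nonclassical curve has exactly $d(Q-d+2)$ rational points. For odd $p$ it is known that $\sqrt Q+1\leq d\leq (Q-1)/(q-1)$, where $q$ is the order of contact with a general tangent, and that the lower bound characterizes the Hermitian curve; see \cite{HV,BH} and \cite[Chapter 8]{HKT}. Beyond this, the problem of determining these curves has been treated for equations of special shapes, such as Fermat curves \cite{GV}, curves $y^m=f(x)$ \cite{Ga} and curves with separated variables \cite{Bo}. Hypersurfaces are studied in \cite{ADL}. To our knowledge no description of all smooth examples was available. Here we give one for every odd $Q$: they are the smooth curves with
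\[
g^qF=T(X,X^q,\ldots,X^{q^{n-1}}),\qquad Q=q^n,
\]
where $g$ is a form and $T$ is a Hermitian $n$-linear form.

The paper has four further sections. Section \ref{sec:prelim} introduces Hermitian multilinear forms and the corresponding splash. The main result is Theorem \ref{thm:main}. In Section \ref{sec:equiv} it is reduced to an algebraic characterization of the curves of the splash, which is proved in Section \ref{sec:char} and also applies to singular curves. In Section \ref{sec:degree} we draw consequences for the degree, and obtain the St\"ohr--Voloch bound for all smooth non-Hermitian curves with $2\leq d\leq Q^{2/3}$, $Q$ odd.

Our description resembles a result of Lavrauw and Zanella \cite{LZ}. Extending a construction of Barwick and Jackson \cite{BJ}, they showed that every linear set on a projective line is a {\it splash}: it is cut out by the extended hyperplanes of a subgeometry of a larger space. We show that smooth Frobenius nonclassical curves are cut out in the same way, with a surface in place of the line. Two other results are close to ours in spirit. Borges and Concei\c c\~ao \cite{BC} found the one-variable version of the polynomials above when describing the minimal value set polynomials with value set $\F_q$. Sziklai \cite{Sz}, in his work on the linearity conjecture, brings a matrix attached to a small blocking set into multilinear form by extracting one Frobenius power at a time. We also proceed one power at a time, but the inductive step rests on a duality argument (Lemma \ref{lem:net}) instead of degree estimates, so small values of $q$ need no separate treatment.

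\section{Preliminaries}\label{sec:prelim}

Let $k$ be an algebraic closure of $\F_p$ and $X=(X_0,X_1,X_2)$. Points are taken over $k$, and forms have coefficients in $k$ unless another field is named. For triples $A,B$ we write $A\cdot B$ and $A\wedge B$ for the dot and cross products. If $r$ is a power of $p$, then $A^r=(A_0^r,A_1^r,A_2^r)$, while $f^{[r]}$ is obtained from a polynomial $f$ by raising its coefficients to the $r$-th power. We put
\[
\partial_i=\partial/\partial X_i,\qquad D_w=w\cdot\nabla,\qquad \theta=X^Q\cdot\nabla .
\]
Thus $F=0$ is Frobenius nonclassical when $F$ divides $\theta F$. The {\it tangent plane} at a smooth point $x$ is the two-dimensional vector space $\nabla F(x)^\perp$. The point is a {\it flex} if the tangent has contact of order at least three there. A property holds at a {\it general} point of a curve if it holds at all but finitely many points.

Let $Q=q^n$, and let $T(y_0,\ldots,y_{n-1})$ be linear in each of $n$ triples of variables. We call $T$ {\it Hermitian} (over $\F_q$) if
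\begin{equation}\label{eq:herm}
T(y_0,\ldots,y_{n-1})=T^{[q]}(y_1,\ldots,y_{n-1},y_0).
\end{equation}
Equivalently, its coefficients satisfy $a_{i_0i_1\ldots i_{n-1}}=a_{i_1\ldots i_{n-1}i_0}^{\,q}$, so they lie in $\F_Q$. For $n=2$ this is the usual notion. Put
\[
t(X)=T(X,X^q,\ldots,X^{q^{n-1}}).
\]
Distinct monomials of $T$ give distinct monomials of $t$, and $\deg t=(Q-1)/(q-1)$. Since $D_wt=T(w,X^q,\ldots,X^{q^{n-1}})$, condition (\ref{eq:herm}) gives
\begin{equation}\label{eq:theta}
\theta t=t^q .
\end{equation}

The Hermitian forms are the fixed vectors of a semilinear map of order $n$ on the $n$-linear forms over $\F_Q$. Hence they represent the hyperplanes of a $q$-subgeometry $\pi_0$ of $\PG(3^n-1,q^n)$. The map
\[
x\mapsto x\otimes x^q\otimes\cdots\otimes x^{q^{n-1}}
\]
embeds the plane as a twisted Veronese surface, whose $\F_Q$-rational points form a variety well known from field reduction \cite{Lu,Pe}. The extended hyperplanes of $\pi_0$ meet this surface in the curves $t=0$. We call this family of curves the {\it splash} of $\pi_0$ on the surface.

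\begin{lemma}\label{lem:deg}
Let $\cC$ be a smooth plane curve.
\begin{itemize}
\item[(i)] A homogeneous function of negative degree which is regular at every point of $\cC$ vanishes on $\cC$.
\item[(ii)] Let $U,V$ be triples of forms of degrees $a,b$. Suppose that $V$ has no zero on $\cC$, that $U$ does not vanish identically on $\cC$, and that $U\wedge V=0$ on $\cC$. Then $a\geq b$.
\end{itemize}
\end{lemma}
\begin{proof}
A line bundle of negative degree has no nonzero section, which is (i). For (ii), the quotients $U_i/V_i$ define a nonzero regular homogeneous function of degree $a-b$ on $\cC$.
\end{proof}

\section{Equivalence of Frobenius nonclassical curves and curves of a splash}\label{sec:equiv}

\begin{theorem}\label{thm:main}
Let $\cC:F=0$ be a smooth plane curve of degree $d\geq2$ defined over $\F_Q$. If $p=2$, assume that every point of $\cC$ is a flex. The following statements are equivalent.
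\begin{itemize}
\item[(i)] $\cC$ is Frobenius nonclassical over $\F_Q$.
\item[(ii)] There are a subfield $\F_q$ with $Q=q^n$, $n\geq 2$, a nonzero Hermitian $n$-linear form $T$ over $\F_q$, and a form $g$, such that
\[
T(X,X^q,\ldots,X^{q^{n-1}})=g^qF .
\]
\end{itemize}
If they hold, then $q$ can be taken to be the order of contact of $\cC$ with its general tangent. For this choice, $q\geq3$, $d\equiv 1\pmod q$, and
\begin{equation}\label{eq:bounds}
\frac{Q+2q+2}{q+2}\leq d\leq\frac{Q-1}{q-1}.
\end{equation}
\end{theorem}

\begin{proof}
If (ii) holds, then (\ref{eq:theta}) gives $g^q\,\theta F=g^{q^2}F^q$ with $g\neq0$, so $F$ divides $\theta F$. From now on assume (i). We verify the hypotheses of Theorem \ref{thm:char} below. Part A is due to Pardini, Hefez and Homma \cite{Pa,He,Ho}, and the upper bound in part B to Hefez and Voloch \cite{HV}. We include their short proofs.

\smallskip\noindent
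{\bf A.} {\it We have $F=X\cdot P^q$, where $q\geq3$ is a power of $p$ and $P$ is a triple of forms of degree $m\geq1$ without a common zero, not all of them $p$-th powers.}

Write $F(X+sw)=F+sD_wF+s^2F_2(X;w)+\cdots$. We claim that at a general point $x$ of $\cC$ the quadratic form $F_2(x;w)$ in $w$ vanishes on the tangent plane. For $p=2$ this is assumed. For odd $p$, its matrix is half the Hessian matrix $M$, and the tangent plane is $\langle x,x^Q\rangle$. The linear form $xM=(d-1)\nabla F(x)$ vanishes on this plane. Moreover $x^QM(x^Q)^{\top}=(\theta^2F)(x)=0$, because $\theta$ preserves the ideal $(F)$. This proves the claim.

Hence $F_2(x;w)=(w\cdot\nabla F(x))(w\cdot a(x))$ for a unique triple $a(x)$, homogeneous of degree $-1$ in $x$. Near a point where $\partial_iF\neq0$, division with respect to $w_i$ shows that $a$ is regular. By Lemma \ref{lem:deg}(i), $a=0$. So the coefficients of $F_2$ vanish on $\cC$, and they are zero since they have degree $d-2$.

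In particular all $\partial_i\partial_jF$ vanish, so the $\partial_jF$ are $p$-th powers. Euler's formula gives first $d\equiv1\pmod p$ and then $F=X\cdot\nabla F$. Write $\nabla F=P^q$ with $q$ as large as possible. Then $d=qm+1$, and $P$ has no zero because $\cC$ is smooth. If $q=2$, then $0=F_2=X\cdot(D_wP)^2$. As $X_0,X_1,X_2$ are linearly independent over the field of squares, all $D_wP$ vanish. Then $P$ consists of squares, contrary to the choice of $q$.

\smallskip\noindent
{\bf B.} {\it We have $q<Q$ and}
\begin{equation}\label{eq:c}
X^{Q/q}\cdot P=cF\quad\mbox{\it for a form } c\neq0 .
\end{equation}

Let $r=\min(q,Q)$, $a=Q/r$ and $b=q/r$. Then $\theta F=(X^a\cdot P^b)^r$, so $F$ divides $X^a\cdot P^b$.

Suppose that $X^a\cdot P^b=0$. Both $X^a$ and $P^b$ are regular sequences, so their relations are generated by the trivial ones. Thus $P^b=X^a\wedge A$ and $X^a=P^b\wedge A'$ for triples of forms $A,A'$. Comparing degrees, $A$ is a nonzero constant vector. But then $P$ vanishes at the point $x$ with $x^a=A$, a contradiction.

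Therefore $a+bm\geq qm+1$. This excludes $q\geq Q$, proves (\ref{eq:c}), and gives the upper bound in (\ref{eq:bounds}).

\smallskip\noindent
{\bf C.} {\it At a general point $x$ of $\cC$, $P\wedge D_\tau P\neq0$ for all $\tau\notin\langle x\rangle$ in the tangent plane.}

The triples $W_{ij}=P_i\nabla P_j-P_j\nabla P_i$ have degree $2m-1$, and $X\cdot W_{ij}=0$ by Euler's formula. The coordinates of $P\wedge D_\tau P$ are the products $\pm\tau\cdot W_{ij}$. If the assertion fails, then each $W_{ij}$ annihilates the tangent planes, so $W_{ij}\wedge P^q=0$ on $\cC$. As $2m-1<qm$, Lemma \ref{lem:deg}(ii) shows that $W_{ij}$ vanishes on $\cC$. It then vanishes identically, since $2m-1<d$. So the ratios of the $P_i$ are $p$-th powers. The $P_i$ are coprime, hence they are $p$-th powers themselves, contradicting A.

\smallskip\noindent
{\bf D.} {\it The polynomial $\det(P,\partial_1P,\partial_2P)$ is nonzero.}

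Take $\tau=\nabla F\wedge w_0$, where $w_0\neq0$ is a constant vector. At a general point of $\cC$ we have $w_0\cdot x\neq0$, so $x$ and $\tau$ span the tangent plane. By (\ref{eq:c}) and its derivative,
\begin{equation}\label{eq:tangent}
X^{Q/q}\cdot P=0,\qquad X^{Q/q}\cdot D_\tau P=0\qquad\mbox{on }\cC .
\end{equation}
So $P\wedge D_\tau P$, of degree $2m+d-2$, is proportional to $X^{Q/q}$ on $\cC$. By part C and Lemma \ref{lem:deg}(ii),
\[
Q/q\leq 2m+d-2 .
\]
This is the lower bound in (\ref{eq:bounds}). It also gives $\deg c=Q/q+m-d\leq3m-2<d$, so $c$ does not vanish at a general point $x$ of $\cC$. For $w$ outside the tangent plane at $x$, (\ref{eq:c}) now yields
\[
x^{Q/q}\cdot D_wP(x)=c(x)\,D_wF(x)\neq0 .
\]
Together with (\ref{eq:tangent}) and part C, this shows that $P$, $D_\tau P$, $D_wP$ are independent at $x$. Since $D_XP=mP$, they lie in the span of $P,\partial_1P,\partial_2P$ whenever $x_0\neq0$. This proves D.

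\smallskip
Theorem \ref{thm:char} now gives (ii). It remains to identify $q$. On $\cC$,
\[
F(x+s\tau)=s^q\,x\cdot(D_\tau P)^q+\mbox{terms of higher order in }s .
\]
If the coefficient of $s^q$ vanishes, then by (\ref{eq:tangent}) both $x$ and $x^Q$ are orthogonal to $P^q$ and $(D_\tau P)^q$. By part C this is impossible at a general point. So the order of contact is $q$.
\end{proof}

\begin{remark}\rm
Some hypothesis is needed for $p=2$. The quartic
\[
F=\sum_i X_i^4+\sum_{i<j}X_i^2X_j^2+X_0X_1X_2(X_0+X_1+X_2)
\]
has $\nabla F=X\wedge X^2$ and no point over $\F_2$. Hence it is smooth and Frobenius nonclassical over $\F_2$, whereas statement (ii) forces $d$ to be odd when $p=2$.
\end{remark}

\section{Characterization of the curves of a splash}\label{sec:char}

This section is devoted to the following theorem, in which $p$ is any prime and the curve may be singular or reducible.

\begin{theorem}\label{thm:char}
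Let $q=p^e$ and $Q=p^h$ with $1\leq e<h$. Let $P$ be a triple of coprime forms of the same degree, and put $F=X\cdot P^q$. Suppose that
\begin{itemize}
\item[(a)] $X^{Q/q}\cdot P=cF$ for a form $c\neq0$;
\item[(b)] $\det(P,\partial_1P,\partial_2P)\neq0$.
\end{itemize}
Then $Q=q^n$ for an integer $n\geq2$, and $T(X,X^q,\ldots,X^{q^{n-1}})=g^qF$ for a nonzero Hermitian $n$-linear form $T$ over $\F_q$ and a form $g$.
\end{theorem}

We keep these hypotheses throughout the section and study the form
\[
H=\theta F/F=c^qF^{q-1},
\]
of degree $Q-1$. If the theorem is true, $H$ should be a constant multiple of $t^{q-1}$. We first separate the $p$-adic digits of its exponents.

\begin{lemma}\label{lem:digits}
There is a polynomial $\hH(z_0,\ldots,z_{h-1})$, homogeneous of degree $p-1$ in each triple $z_i$, such that $H=\hH(X,X^p,\ldots,X^{p^{h-1}})$ and
\begin{equation}\label{eq:rot}
\hH(z_0,\ldots,z_{h-1})=\hH^{[p]}(z_1,\ldots,z_{h-1},z_0).
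\end{equation}
\end{lemma}
\begin{proof}
Each exponent vector of $H$ is uniquely $\sum_{j<h}p^j\alpha_j$ with $\alpha_j\in\{0,\ldots,p-1\}^3$. Define $\hH$ by replacing the corresponding monomial with $z_0^{\alpha_0}\cdots z_{h-1}^{\alpha_{h-1}}$.

Put $R=P^{q/p}$ and $b=c^{q/p}F^{q/p-1}$. Then $F=X\cdot R^p$ and $X^{Q/p}\cdot R=bF$, and $H=b^pF^{p-1}=b(bF)^{p-1}$. So the polynomial $\Phi(z;X)=b(X)\,(z\cdot R(X))^{p-1}$ satisfies
\[
H=\Phi(X^{Q/p};X)=\Phi^{[p]}(X;X^p).
\]
It has degree $p-1$ in $z$, and therefore degree $Q/p-1$ in $X$. Hence in neither substitution do two of its monomials coincide.

Consider a term $\lambda z^\alpha X^\beta$ of $\Phi$, where $\beta$ has digits $\beta_0,\ldots,\beta_{h-2}$. By the first substitution, $\hH$ has coefficient $\lambda$ at $(\beta_0,\ldots,\beta_{h-2},\alpha)$. By the second, it has coefficient $\lambda^p$ at $(\alpha,\beta_0,\ldots,\beta_{h-2})$. Each substitution accounts for all terms of $\hH$, and (\ref{eq:rot}) follows. The second one also shows that $\hH$ is homogeneous of degree $p-1$ in $z_0$. By (\ref{eq:rot}) the same holds for every $z_i$.
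\end{proof}

Let $L$ be a field of characteristic $p$ having degree $p^2$ over $L_0=L^p$. A pair $(u,v)$ is a {\it $p$-basis} of $L$ if the monomials $u^iv^l$, $0\leq i,l<p$, form a basis over $L_0$. Another pair is then a $p$-basis if and only if its Jacobian with respect to $u,v$ is nonzero. Let $E_a=E_a(u,v)$ be the $L_0$-span of the $u^iv^l$ with $i+l\leq a$. Those with $i,l<p$ form a basis of $E_a$.

\begin{lemma}\label{lem:net}
\begin{itemize}
\item[(i)] If $\lambda\in L$ and $\lambda E_1\subseteq E_1$, then $\lambda\in L_0$.
\item[(ii)] Let $A\in L^3$ be such that $(A_1/A_0,A_2/A_0)$ is a $p$-basis. If the coefficients of the polynomial $(z\cdot A)^{p-1}$ lie in $E_{p-1}$, then $A_0,A_1,A_2\in E_1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $\lambda=\lambda_0+\lambda_1u+\lambda_2v$ with $\lambda_i\in L_0$. The coefficients of $uv$ in $\lambda u$ and $\lambda v$ give $\lambda_2=\lambda_1=0$.

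(ii) There is nothing to prove for $p=2$, so let $p$ be odd. Put $E'_a=E_a(A_1/A_0,A_2/A_0)$. Multinomial coefficients of degree $p-1$ are nonzero modulo $p$, so $A_0^{p-1}E'_{p-1}\subseteq E_{p-1}$. The dimensions agree, whence
\begin{equation}\label{eq:equal}
A_0^{p-1}E'_{p-1}=E_{p-1}.
\end{equation}

A nonzero $L_0$-linear functional $\ell$ on $L$ defines a nondegenerate bilinear form $\ell(ff')$. For an $L_0$-subspace $E$ put
\[
E^*=(E^\perp E^\perp)^\perp,
\]
where a product of subspaces means the span of the products. Then $(\lambda E)^*=\lambda^2E^*$ for $\lambda\neq0$. Any other nonzero functional has the form $f\mapsto\ell(\mu f)$, and using it replaces $E^*$ by $\mu E^*$.

Let $\ell$ be the coefficient of $u^{p-1}v^{p-1}$. A basis monomial $u^iv^l$ pairs nontrivially only with $u^{p-1-i}v^{p-1-l}$. So $E_a^\perp=E_{2p-3-a}$, as in the duality of Reed--Muller codes, and
\[
E_{p-1}^*=(E_{p-2}E_{p-2})^\perp=E_{2p-4}^\perp=E_1 .
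\]
The same computation applies to the second $p$-basis, with its own functional. Hence (\ref{eq:equal}) implies that $E_1=\mu E'_1$ for some nonzero $\mu\in L$.

Taking products of $p-1$ factors gives $E_{p-1}=\mu^{p-1}E'_{p-1}$. By (\ref{eq:equal}), the element $\lambda=(\mu/A_0)^{p-1}$ satisfies $\lambda E_{p-1}=E_{p-1}$, and therefore $\lambda^2E_1=E_1$. By (i), $(\mu/A_0)^{2(p-1)}\in L_0$. Also $(\mu/A_0)^p\in L_0$, and the two exponents are coprime. Thus $\mu/A_0\in L_0$ and $A_0E'_1=E_1$.
\end{proof}

Now set $X=(1,u,v)$ and $\Omega=k(u,v,\gamma)$, where $\gamma^{p-1}=c$. This is a separable extension of $k(u,v)$. For $j\geq0$ put
\[
\Omega_j=\Omega^{p^j},\qquad \xi_j=(1,u^{p^j},v^{p^j}).
\]
Then $(u^{p^j},v^{p^j})$ is a $p$-basis of $\Omega_j$. Consequently:
\begin{itemize}
\item[$(*)$] a form of degree $p-1$ in a triple $z$, whose coefficients are polynomials over $\Omega_{j+1}$ in other variables, is determined by its value at $z=\xi_j$.
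\end{itemize}
For $0\leq j\leq h$ define
\[
H_j(z_0,\ldots,z_{j-1})=\hH(z_0,\ldots,z_{j-1},\xi_j,\ldots,\xi_{h-1}).
\]
Its coefficients lie in $\Omega_j$, and $H_j=H_{j+1}(z_0,\ldots,z_{j-1},\xi_j)$ for $j<h$. We have
\begin{equation}\label{eq:base}
H_e=c^q\prod_{r=0}^{e-1}\bigl(z_r\cdot P^{qp^r}\bigr)^{p-1}.
\end{equation}
Indeed, both sides have coefficients in $\Omega_e$ and take the value $c^qF^{q-1}$ at $(\xi_0,\ldots,\xi_{e-1})$, so $e$ applications of $(*)$ show that they are equal.

Let $e\leq j<h$ and $s=j-e$. Raise the coefficients of (\ref{eq:base}) to the power $p^s$ and apply (\ref{eq:rot}) $s$ times. This gives
\begin{equation}\label{eq:shift}
H_j(\xi_h,\ldots,\xi_{h+s-1},z_s,\ldots,z_{j-1})
=c^{p^j}\prod_{r=0}^{e-1}\bigl(z_{s+r}\cdot P^{p^{j+r}}\bigr)^{p-1}.
\end{equation}

\begin{prop}\label{prop:induction}
For $e\leq j\leq h$ we have $H_j=(B_0B_1\cdots B_{e-1})^{p-1}$, where $B_r$ has coefficients in $\Omega_j$ and is a multilinear form in the triples $z_i$ with $i<j$ and $i\equiv r\pmod e$.
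\end{prop}
\begin{proof}
For $j=e$ this is (\ref{eq:base}), since $c^q=(\gamma^q)^{p-1}$. Assume the statement for some $j<h$, and put $\Lambda=B_0\cdots B_{e-1}$ and $s=j-e$. We use Lemma \ref{lem:net} with $L=\Omega_j$, $L_0=\Omega_{j+1}$ and the $p$-basis $(u^{p^j},v^{p^j})$. Let $\partial,\partial'$ be the partial derivatives with respect to this basis.

\smallskip\noindent
{\bf A.} {\it The coefficients of $\Lambda$ lie in $E_1$.}

Substitute vectors $\zeta_i\in L_0^3$ for all $z_i$ with $i\neq s$, and write the result as $\Lambda(\zeta,z_s)=z_s\cdot A(\zeta)$. The coefficients of $H_j=H_{j+1}(z_0,\ldots,z_{j-1},\xi_j)$ lie in $E_{p-1}$. Hence so do those of $(z_s\cdot A(\zeta))^{p-1}$. Since $\partial$ and $\partial'$ vanish on $L_0$,
\[
J(\zeta)=\det\bigl(A(\zeta),\partial A(\zeta),\partial'A(\zeta)\bigr)
\]
is a polynomial in the coordinates of the $\zeta_i$. It equals $A_0^3$ times the Jacobian of $(A_1/A_0,A_2/A_0)$. By Lemma \ref{lem:net}(ii), $A(\zeta)\in E_1^3$ whenever $J(\zeta)\neq0$.

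The polynomial $J$ is not zero. To see this, take $\zeta_i=\xi_{h+i}$ for $i<s$, which is allowed because $j<h$, and take $\zeta_i=(1,0,0)$ for $s<i<j$. By (b) we have $P_0\neq0$, so (\ref{eq:shift}) shows that $A(\zeta)$ is a nonzero multiple of $P^{p^j}$. Therefore $J(\zeta)$ is a nonzero multiple of $\det(P,\partial_1P,\partial_2P)^{p^j}$, which is nonzero by (b).

Expand $A(\zeta)$ in an $L_0$-basis of $L$ that extends a basis of $E_1$. The components outside $E_1$ are polynomials in $\zeta$ which vanish wherever $J(\zeta)\neq0$. As $L_0$ is infinite, they vanish identically. This proves A.

\smallskip\noindent
{\bf B.} {\it The statement holds for $j+1$.}

Write $\Lambda=BB'$, where $B$ is the factor $B_r$ with $r\equiv j\pmod e$, and $B'$ is the product of the others. Then $B$ involves $z_s$. Moving scalars into $B$, we may assume that each of the other $B_r$ has a coefficient equal to $1$. The factors involve disjoint sets of variables, so the coefficients of $\Lambda$ are the products of a coefficient of $B$ and one of $B'$. Since $1$ is a coefficient of $B'$, those of $B$ lie in $E_1$.

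Fix $\zeta$ with $J(\zeta)\neq0$. The three coefficients of $B(\zeta,z_s)$ lie in $E_1$. They are independent over $L_0$, being proportional to the entries of $A(\zeta)$, so they span $E_1$. By part A, every coefficient $\lambda$ of $B'$ satisfies $\lambda E_1\subseteq E_1$, and so $\lambda\in L_0$ by Lemma \ref{lem:net}(i). Every coefficient of a factor $B_r$ of $B'$ is a coefficient of $B'$. Hence all these factors are defined over $\Omega_{j+1}$.

Finally, as the coefficients of $B$ lie in $E_1$, there is a form $\widetilde B$ over $\Omega_{j+1}$, linear in the additional triple $z_j$, which becomes $B$ for $z_j=\xi_j$. By $(*)$, $H_{j+1}=(\widetilde BB')^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Apply Proposition \ref{prop:induction} with $j=h$, so that $H_h=\hH$. The irreducible factors of $\hH$ over the algebraically closed field $k$ remain irreducible over $\Omega_h$. Up to scalars they are therefore the irreducible factors of the $B_r$. So they are multilinear forms in disjoint sets of triples, and they define a partition of $\{0,\ldots,h-1\}$ into blocks. Each block lies in one residue class modulo $e$. By (\ref{eq:rot}), the partition is invariant under $i\mapsto i+1\pmod h$.

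Let $T$ be the factor involving $z_0$. It does not involve $z_1,\ldots,z_{e-1}$. Substitute $z_i=\xi_i$ for $i\geq e$. By (\ref{eq:base}), $T$ becomes a nonzero multiple of $z_0\cdot P^q$. If $T$ did not involve $z_e$, the ratios $(P_i/P_0)^q$ would lie in $\Omega_{e+1}$. The $P_i/P_0$ would then be $p$-th powers in $\Omega$, contrary to (b).

Hence $0$ and $e$ lie in the same block, and so do $i$ and $i+e\pmod h$ for every $i$. Taking $i=h-e$ shows that $e$ divides $h$, say $h=ne$. The block of $0$ is then $\{0,e,\ldots,(n-1)e\}$.

Thus $T$ is an $n$-linear form in the triples $y_i=z_{ie}$. Applying (\ref{eq:rot}) $e$ times gives
\[
T^{[q]}(y_1,\ldots,y_{n-1},y_0)=\mu\,T(y_0,\ldots,y_{n-1})
\]
for some $\mu\in k^*$. After multiplication by a scalar $\lambda$ with $\lambda^{q-1}\mu=1$, the form $T$ is Hermitian.

Return to homogeneous coordinates. The coefficients of the linear form $T(y_0,X^q,\ldots,X^{q^{n-1}})$ in $y_0$ are $q$-th powers of forms, and they are proportional to $P^q$. Since the $P_i$ are coprime, this linear form equals $g^q\,(y_0\cdot P^q)$ for a form $g$. Setting $y_0=X$ completes the proof.
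\end{proof}

\section{Degrees of Frobenius nonclassical curves}\label{sec:degree}

In the next proposition and in Theorem \ref{thm:gap}, $\cC$ is a Frobenius nonclassical curve as in Theorem \ref{thm:main}, $q$ is its order of contact with a general tangent, and $Q=q^n$.

\begin{prop}\label{prop:small}
If $n\leq3$, then $g$ is constant. So $\cC$ is a Hermitian curve if $n=2$, and has degree $q^2+q+1$ if $n=3$.
\end{prop}
\begin{proof}
For $n=2$ we have $d\geq q+1=\deg t$. Let $n=3$, and write $\nabla F=P^q$ as before. From $\nabla t=(gP)^q$ we get $gP=NX$, where the entries of the $3\times3$ matrix $N$ are the $q$-th powers of the entries of a matrix $N_0$ of linear forms. Then $D_w(gP)=Nw$, and
\[
X_0\det N=g^3\det(P,\partial_1P,\partial_2P)\neq0 .
\]

Let $f$ be an irreducible factor of $g$. At a general point of $f=0$, the matrix $N$ annihilates the tangent plane of this curve. So $N_0$ has rank at most one modulo $f$, and $f^2$ divides the cubic $\det N_0$. Thus $f$ is linear, and $g$ has no other irreducible factor.

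If $f^2$ divides $g$, then $N$ vanishes on $f=0$, so $N$ is $f^q$ times a constant matrix. Then $P$ is linear and $d=q+1$, contradicting (\ref{eq:bounds}).

Hence we may take $g=f$. The line $f=0$ is defined over $\F_Q$, because $t$ and $F$ are. A change of coordinates over $\F_Q$ preserves (\ref{eq:herm}), so assume $f=X_0$. As $\nabla t$ vanishes for $X_0=0$, we have $a_{i_0i_1i_2}=0$ whenever $i_1$ and $i_2$ are both nonzero. By (\ref{eq:herm}), every nonzero coefficient of $T$ has at least two indices equal to $0$. So $X_0^{q+1}$ divides $t=X_0^qF$, which contradicts the irreducibility of $F$.
\end{proof}

For every $n\geq 2$, the Fermat curve of degree $(q^n-1)/(q-1)$ is an example with $g=1$; see \cite{GV}. The factor $g^q$ cannot be omitted in general, as the next proposition shows. The curves in it belong to a pencil of curves invariant under $\mathrm{PGU}(3,q)$, which is studied in \cite{BKS}.

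\begin{prop}
Let $Q=q^4$ and $g=\sum X_i^{q+1}$. For $\lambda\in\F_{q^2}$ with $\lambda+\lambda^q\neq0$, the form
\[
F=\lambda g^{q^2-q+1}+\lambda^q\sum X_i^{q^3+1}
\]
defines a smooth Frobenius nonclassical curve over $\F_Q$ of degree $q^3+1$.
\end{prop}
\begin{proof}
The form $T=\lambda(y_0\cdot y_1)(y_2\cdot y_3)+\lambda^q(y_1\cdot y_2)(y_3\cdot y_0)$ is Hermitian and gives $t=g^qF$. So $F$ divides $\theta F$ by (\ref{eq:theta}). At a zero $x$ of
\[
\nabla F=\lambda g^{q^2-q}X^q+\lambda^qX^{q^3},
\]
the vectors $x^q$ and $x^{q^3}$ are proportional, so we may assume $x\in\F_{q^2}^3$. Then $g(x)\in\F_q$, and $\nabla F(x)$ is $\lambda^qx^q$ or $(\lambda+\lambda^q)x^q$. Neither is zero.
\end{proof}

\begin{theorem}\label{thm:gap}
If $\cC$ is not a Hermitian curve of degree $\sqrt Q+1$, then $d>Q^{2/3}$. If $h$ is prime, then $q=p$ and $d>Q/(p+2)$.
\end{theorem}
\begin{proof}
The second statement follows from $Q=q^n$, $n\geq2$, and (\ref{eq:bounds}). For the first, Proposition \ref{prop:small} settles $n\leq3$. If $n\geq4$, then $d>Q/(q+2)$ by (\ref{eq:bounds}), and $q+2\leq Q^{1/3}$ unless $(q,n)=(3,4)$. In that case (\ref{eq:bounds}) and $d\equiv1\pmod3$ give $d\geq19>81^{2/3}$.
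\end{proof}

The Fermat curves with $n=3$ show that the exponent $2/3$ is best possible. Combining Theorem \ref{thm:gap} with the bound of \cite{SV} quoted in the introduction gives the following.

\begin{cor}
Let $Q$ be odd. A smooth plane curve over $\F_Q$ of degree $d$, with $2\leq d\leq Q^{2/3}$, is either a Hermitian curve of degree $\sqrt Q+1$ or has at most $d(d+Q-1)/2$ rational points.
\end{cor}

\begin{remark}\rm
Theorem \ref{thm:main} places every smooth Frobenius nonclassical curve in odd characteristic in the splash of one subgeometry for each proper subfield of $\F_Q$. For $n\geq4$ we have not determined which factors $g$ are compatible with smoothness, and so we do not know exactly which degrees in the interval (\ref{eq:bounds}) occur. Singular curves outside the scope of Theorem \ref{thm:char}, and curves in characteristic two whose general point is not a flex, also remain to be described.
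\end{remark}

\end{document}
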